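\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathbb{D}}
\newcommand\Ocal{\mathcal{O}}
\newcommand\Jcal{\mathcal{J}}
\newcommand\Scal{\mathcal{S}}
\newcommand\ggot{\mathfrak{g}}
\newcommand\id{\mathrm{id}}
\newcommand\dist{\mathrm{dist}}
\newcommand\wh{\widehat}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf\LARGE Holomorphic families of Fatou-Bieberbach domains avoiding unbounded sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

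\vspace*{0.5cm}

{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Forstneri\v c and Wold found holomorphic families of Fatou-Bieberbach domains, with prescribed
centres, which avoid a compact polynomially convex set in $\C^n$, $n>1$. We obtain such families
for every closed set, bounded or not, which is cut out of its closed convex hull by
plurisubharmonic functions bounded from above, unless the set is a union of parallel complex
hyperplanes. This settles the case of closed convex sets and covers all closed subsets of $\R^n$.
The boundedness condition cannot be dropped: the product of a disc and a half-strip
contains a closed polynomially convex set whose complement is not an Oka manifold.
}

\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm} Fatou-Bieberbach domain, Anders\'en-Lempert theory,
convex set, Oka manifold

\smallskip
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 32H02, 32M17, 32Q56, 32E20

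\section{Introduction}\label{sec:intro}

When $n>1$, an injective holomorphic map $\C^n\to\C^n$ need not be surjective, and in that case
its image is called a {\em Fatou-Bieberbach domain}. Forstneri\v c and Wold
\cite[Theorem 1.1]{FW20} proved that such domains can be made to follow a holomorphically moving
point outside a compact polynomially convex set $K\subset\C^n$. Precisely, if $f$ is a
holomorphic map from a neighbourhood of a compact polynomially convex set $L\subset\C^N$ to
$\C^n\setminus K$, then there are Fatou-Bieberbach domains $f(z)\in\Omega_z\subset\C^n\setminus K$
depending holomorphically on $z$ near $L$.

The purpose of this paper is to remove the compactness of $K$. Some hypothesis at infinity is
needed. By Picard's theorem no Fatou-Bieberbach domain avoids two parallel complex hyperplanes,
and there are even discrete sets which meet every such domain \cite{RR88}.

For $0<\theta<\pi$ let $\Sigma(\theta)=\{te^{is}:t\ge0,\ |s|\le\theta\}$. By a {\em wedge} we
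mean a set $\ell^{-1}(\Sigma(\theta))$, where $\ell:\C^n\to\C$ is a nonconstant complex affine
function. For a nonempty closed set $K\subset\C^n$ let $E(K)$ be the intersection of all wedges
containing $K$, with $E(K)=\C^n$ if there are none. Real half-spaces are wedges, so $E(K)$ lies in
the closed convex hull of $K$. We call $K$ {\em boundedly convex} if for every
$p\in E(K)\setminus K$ there is a plurisubharmonic function $u$ on a neighbourhood of $E(K)$
such that
\begin{equation}\label{eq:bc}
	\sup_K u<u(p)\qquad\text{and}\qquad \sup_{E(K)}u<+\infty.
\end{equation}
Our main result is the following.

\begin{theorem}\label{th:main}
Let $K\subset\C^n$, $n>1$, be a closed boundedly convex set which is not a union of parallel
complex hyperplanes. Let $S$ be a Stein manifold, $f:S\to\C^n\setminus K$ a holomorphic map, and
$V\Subset S$ an open set. Then there is a holomorphic map $F:V\times\C^n\to\C^n$ with
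\[
	\dist\bigl(F(V\times\C^n),K\bigr)>0
\]
such that, for every $z\in V$, the map $F(z,\cdotp)$ is injective, $F(z,0)=f(z)$, and
$\partial_\zeta F(z,0)$ is the identity. The Fatou-Bieberbach domains $\Omega_z=F(z,\C^n)$ are
Runge in $\C^n$.
\end{theorem}

The proof is given in Section \ref{sec:proof}. The following sets, when nonempty, are boundedly convex.
\begin{enumerate}[\rm (a)]
\item Compact polynomially convex sets. Taking for $S$ a Stein neighbourhood of $L$, we recover
\cite[Theorem 1.1]{FW20}.
\item Closed convex sets $C$, and more generally the sets $\{x\in C:u_j(x)\le0\text{ for all }j\}$,
where the $u_j$ are continuous plurisubharmonic functions near $C$, each bounded from above on $C$.
Here $C$ may also be any intersection of wedges.
\item Closed polynomially convex sets $K$ for which $K\setminus\R^n$ is bounded, in particular all
closed subsets of $\R^n$; see Lemma \ref{lem:real}. (A closed set is called polynomially convex if its
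intersection with every closed ball is.)
\item The preimages under $x\mapsto(e^{ix_1},\ldots,e^{ix_n})$ of compact holomorphically convex
sets in $(\C^*)^n$ or in $\C^n$. Indeed, Laurent polynomials, respectively polynomials, in the
$e^{ix_j}$ are bounded on the convex hull of such a preimage.
\end{enumerate}

A complex manifold $Y$ is {\em Oka} if holomorphic maps to $Y$ from neighbourhoods of compact convex
sets in Euclidean spaces can be approximated on these sets by entire maps; see
\cite[Chapter 5]{F17}. By Kusakabe's criterion \cite[Theorem 2.2]{K21}, this holds if every such
map $f$ is of the form $F(\cdotp,0)$, where $F(z,\zeta)\in Y$ is holomorphic, entire in $\zeta$, and
submersive in $\zeta$ at $\zeta=0$. Hence Theorem \ref{th:main} gives the following.

\begin{corollary}\label{cor:Oka}
If $K$ is as in Theorem \ref{th:main}, then $\C^n\setminus K$ is an Oka manifold.
\end{corollary}

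For convex sets we obtain a complete answer.

\begin{corollary}\label{cor:convex}
For a nonempty closed convex set $K\subsetneq\C^n$, $n>1$, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item For all $S$, $f$ and $V$ as in Theorem \ref{th:main} there is a holomorphic map
$F:V\times\C^n\to\C^n\setminus K$ such that $F(z,\cdotp)$ is injective and $F(z,0)=f(z)$ for all
$z\in V$.
\item $\C^n\setminus K$ is Oka.
\item Either $K$ contains no complex affine hyperplane, or $K$ is such a hyperplane.
\end{enumerate}
\end{corollary}

One would like to replace bounded convexity in Theorem \ref{th:main} by polynomial convexity,
at least for subsets of a small convex set. This is impossible. Theorem \ref{th:example} gives a closed
subset of the product of a disc and a half-strip which is convex with respect to entire functions,
so that only the second condition in \eqref{eq:bc} fails, and whose complement is not Oka.
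In the positive direction, Theorem \ref{th:contain} provides Fatou-Bieberbach domains which avoid $K$
and contain a given starshaped compact set.

The closest earlier results are due to Du, Guo, Wang and Xie \cite[Theorem 1.1]{DGWX1},
\cite[Theorem 1.1]{DGWX2}. They constructed families of Fatou-Bieberbach domains over compact
convex parameter sets for the periodic sets in (d), which include $\R^n$ and products of
half-planes. Following the pattern of \cite[Section 3]{FW20}, they move $f$ to a constant map, using
volume preserving automorphisms which commute with the periods. Theorem \ref{th:main} requires no
periodicity of $K$, and $f$ need not be null-homotopic.

The Oka property alone is known in further cases. Kusakabe \cite{K24} proved it for compact
polynomially convex sets, for certain unbounded ones, and for closed subsets of most totally real
subspaces. Du \cite{Du} treated closed subsets of $\R^3\subset\C^3$, and Forstneri\v c and Wold
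\cite{FW24} treated, among others, closed convex sets containing no real line. An, Du, Guo, Wang and Xie
\cite{ADGWX} showed that the Oka property is local and extends across closed sets of zero
$(2n-1)$-dimensional measure. Together with \cite{DGWX1,DGWX2}, this already gives
Corollary \ref{cor:Oka} for convex sets and for subsets of $\R^n$, so for these sets our contribution
is the families of injective maps. For general sets as in (b), Corollary \ref{cor:Oka} appears to be
new as well.

The main new ingredient is Lemma \ref{lem:J}, a version of the Anders\'en-Lempert density theorem
\cite{AL92} in which all approximations are uniform on an unbounded set, and volume need not be preserved.
Approximation by automorphisms on an unbounded set was obtained earlier by Kutzschebauch and Wold
\cite{KW18} for $\R^k\subset\C^n$ with $k<n$. We use the commutator identity behind the compatible
pairs of Kaliman and Kutzschebauch \cite{KK08}. The domains $\Omega_z$ are nonautonomous basins of
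automorphisms which hardly move $K$, as in \cite[Theorem 4.2]{K24} and \cite[Lemma 3.3]{FW20}.

We do not know whether one can take $V=S$ in Theorem \ref{th:main}, even when $K$ is a ball.
Also, some of the unbounded sets considered in \cite{K24,FW24} are not boundedly convex and are not
covered here.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We write $A_r=\{x:\dist(x,A)<r\}$ for a subset $A$ of a Euclidean space, and $bU$ for the
boundary of a set $U$. Two groups of classical facts will be used.

The first is Arakelian's theorem (see \cite{RR89}). If $A\subset\C$ is closed and its complement in
the Riemann sphere is connected and locally connected, then every continuous function on $A$ which is
holomorphic in the interior is a uniform limit on $A$ of entire functions. This applies to a sector,
to the complement of an open half-strip, and to their unions with finite sets.
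Let $0<\theta<\theta'<\pi$ and $0<\alpha<1/2$, and let $w^\alpha$ be the principal branch.
The set $\Sigma(\theta)_r\setminus\Sigma(\theta')$ is bounded for every $r$. Approximating
$w^\alpha$ on $\Sigma(\theta')$ therefore gives an entire function $G$ such that
\begin{equation}\label{eq:G}
	G(w)-w^\alpha\ \text{ is bounded on $\Sigma(\theta)_r$ for every $r>0$.}
\end{equation}
Since $\re w^\alpha\ge\cos(\alpha\pi)|w|^\alpha$, the function $e^{-G}$ decays on $\Sigma(\theta)_r$
faster than any power of $|w|$.

The second group concerns a uniform algebra $A$ on a compact space $X$, with maximal ideal space
$M\supset X$; see \cite[Chapter III]{Gam}. By Shilov's idempotent theorem, the characteristic function of
an open and closed subset of $M$ belongs to $A$. By Rossi's local maximum principle, if
$U\subset M\setminus X$ is open and nonempty, then $bU\ne\varnothing$ and $|a|\le\max_{bU}|a|$
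on $U$ for all $a\in A$.

Call a set in $\C^n$ {\em nondegenerate} if it lies in $n$ wedges $\ell_j^{-1}(\Sigma(\theta_j))$
with linearly independent differentials $d\ell_1,\ldots,d\ell_n$. We first reduce to this case.

\begin{lemma}\label{lem:split}
If $K\subsetneq\C^n$ is boundedly convex, then in suitable linear coordinates $K=K'\times\C^{n-d}$,
where $1\le d\le n$ and $K'\subset\C^d$ is boundedly convex and nondegenerate.
\end{lemma}

\begin{proof}
Let $N$ be the intersection of the kernels of $d\ell$ over all wedges
$\ell^{-1}(\Sigma(\theta))\supset K$. If $x\in K$ and $v\in N$, the line $x+\C v$ lies in $E(K)$.
Any function $u$ as in \eqref{eq:bc} is constant on this line, so $x+v\in K$. Thus $K=K'\times N$ in
coordinates in which $N=\{0\}\times\C^{n-d}$, and $d\ge1$. The wedges containing $K$ are the
products with $N$ of the wedges containing $K'$. Hence $K'$ is nondegenerate and
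$E(K)=E(K')\times N$. Restricting the functions $u$ to $\C^d\times\{0\}$ shows that $K'$ is
boundedly convex.
\end{proof}

In the next four lemmas we fix $n>1$, a complex manifold $S$, and a nonempty nondegenerate set
$E\subset\C^n$ which is an intersection of wedges. A {\em fibred automorphism} is a holomorphic
automorphism $(z,x)\mapsto(z,\Phi(z,x))$ of $S\times\C^n$. A {\em field} is a holomorphic
vector field on $S\times\C^n$ tangent to the fibres $\{z\}\times\C^n$, identified with a map to $\C^n$.
We often suppress the variable $z$.

A field is called {\em bounded} if it is bounded on $P\times E_r$ for every compact $P\subset S$ and every
$r>0$. Let $\ggot$ be the set of bounded fields $Z$ for which there are fibred automorphisms
$\Phi_t$, $t>0$, with
\begin{equation}\label{eq:g}
	\lim_{t\to0}\ (\Phi_t-\id)/t=Z\quad\text{uniformly on every set $P\times E_r$.}
\end{equation}

\begin{lemma}\label{lem:Lie}
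The set $\ggot$ is a real Lie algebra containing all complete bounded fields.
\end{lemma}

\begin{proof}
All estimates below are uniform on any given set $P\times E_r$ for small $t$. By the Cauchy
estimates, bounds and convergence on $P\times E_{r+1}$ pass to $x$-derivatives on $P\times E_r$.
In particular, the flow of a complete bounded field $Z$ is $\id+tZ+O(t^2)$, so $Z\in\ggot$.

Let $X,Y\in\ggot$, with corresponding automorphisms $\Phi_t=\id+tX_t$ and $\Psi_t=\id+tY_t$.
Then $\Psi_t\circ\Phi_t=\id+t(X+Y)+o(t)$. For $x\in E_r$ and small $t$, the map
$w\mapsto x-tX_t(w)$ is a contraction of the closed unit ball around $x$, and its fixed point is
$\Phi_t^{-1}(x)$. Hence $\Phi_t^{-1}=\id-tX+o(t)$. Since we may also rescale $t$, it follows that
$\ggot$ is a real vector space. Finally,
\[
	\Psi_t\circ\Phi_t-\Phi_t\circ\Psi_t
	=t(Y_t\circ\Phi_t-Y_t)-t(X_t\circ\Psi_t-X_t)=t^2[X,Y]+o(t^2).
\]
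Composing on the right with $(\Phi_t\circ\Psi_t)^{-1}=\id+O(t)$, we see that the automorphism
$\Psi_t\circ\Phi_t\circ(\Phi_t\circ\Psi_t)^{-1}$ equals $\id+t^2[X,Y]+o(t^2)$. Replacing $t$ by
$\sqrt t$ gives $[X,Y]\in\ggot$.
\end{proof}

Let $\Scal$ be the algebra of entire functions $a$ on $\C^n$ such that $|x|^ka(x)$ is bounded
on $E_r$ for all $k\ge0$ and $r>0$. The next lemma is the key to the proof.

\begin{lemma}\label{lem:J}
There is a subalgebra $\Jcal\subset\Scal$ (possibly without unit), stable under multiplication by
polynomials, with the following properties.
\begin{enumerate}[\rm (a)]
\item The field $c(z)a(x)v$ belongs to $\ggot$ for all $c\in\Ocal(S)$, $a\in\Jcal$ and $v\in\C^n$.
\item $\Jcal$ contains a function $\chi$ without zeros.
\item For every $p\in\C^n\setminus E$ there is $a\in\Jcal$ with $|a(p)|>\sup_E|a|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in\C^n\setminus\{0\}$ let $\Jcal(v)$ be the set of $a\in\Scal$ such that $cRav\in\ggot$ for all
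$c\in\Ocal(S)$ and all polynomials $R\in\C[x]$. This is a $\C[x]$-module. With
$\partial_1,\ldots,\partial_n$ denoting any basis of $\C^n$, set
\[
	\Jcal=\bigcap_{v\ne0}\Jcal(v)=\Jcal(\partial_1)\cap\cdots\cap\Jcal(\partial_n).
\]
Then (a) holds. We shall apply three times the identity
\begin{equation}\label{eq:KK}
	[X,hY]-[hX,Y]=X(h)\,Y+Y(h)\,X.
\end{equation}
It shows that its right hand side lies in $\ggot$ whenever $X$, $Y$, $hX$ and $hY$ do.

\smallskip
{\em Step 1: if $a\in\Jcal(v)$ and $b\in\Jcal(w)$, then $ab\in\Jcal(v)$.}
There is a linear form $h$ with $h(v)w+h(w)v=v$. Indeed, take $h(v)=0$ and $h(w)=1$ if $v$ and $w$ are
independent, and $h(w)=1/2$ otherwise. For $X=cRav$ and $Y=bw$, the right hand side of
\eqref{eq:KK} is $cRabv$. This proves the claim. In particular, $\Jcal$ is an algebra.

\smallskip
{\em Step 2: proof of (b).}
Our definitions are invariant under affine changes of coordinates. We may thus assume that
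$E\subset\Sigma(\theta)^n$ with $\pi/2\le\theta<\pi$, and that $\partial_j=\partial/\partial x_j$.
Choose $\alpha>0$ with $\theta+\alpha\pi<\pi$, and let $G$ satisfy \eqref{eq:G}. Write
$x'=(x_2,\ldots,x_n)$ and
\[
	\gamma(x')=G(x_2)+\cdots+G(x_n),\qquad y=x_1+\gamma(x').
\]
Then $(y,x')$ is a global coordinate system on $\C^n$. We claim that the single coordinate $y$
controls $|x|$ on $E_r$. On this set we have $x_1=w+O(1)$ with $w\in\Sigma(\theta)$, and
$\gamma=s+O(1)$, where
\[
	s=x_2^\alpha+\cdots+x_n^\alpha\in\Sigma(\alpha\pi),\qquad
	\re s\ge\cos(\alpha\pi)\bigl(|x_2|^\alpha+\cdots+|x_n|^\alpha\bigr).
\]
The arguments of $w$ and $s$ lie in $[-\theta,\theta]$ and differ by at most $\theta+\alpha\pi<\pi$.
Hence $w+s\in\Sigma(\theta)$ and $|w+s|\ge\cos\bigl(\frac{\theta+\alpha\pi}2\bigr)(|w|+|s|)$.
It follows that $y$ maps $E_r$ into $\Sigma(\theta)_{r'}$ for some $r'$, and that
$|x|\le C(1+|y|)^{1/\alpha}$ on $E_r$, with $C$ depending on $r$. Consequently
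$y^ke^{-G(y)}\in\Scal$ for all integers $k\ge0$.

For $c\in\Ocal(S)$ and a polynomial $T$ in $n$ variables, consider the fields
\[
	X=c\,y^ke^{-G(y)}\bigl(\partial_2-G'(x_2)\partial_1\bigr),\qquad
	Y=T(x',\gamma)\,e^{-\gamma}\,\partial_1.
\]
The fields $X$ and $x_2X$ are bounded, since $G'(x_2)$ grows at most polynomially on $E_r$.
They are complete, since in the coordinates $(y,x')$ we have
$X=c\,y^ke^{-G(y)}\partial/\partial x_2$. The fields $Y$ and $x_2Y$ are complete because their
coefficients do not depend on $x_1$, and they are bounded by the lower estimate for $\re s$.
By \eqref{eq:KK} with $h=x_2$,
\[
	c\,y^k\,T(x',\gamma)\,e^{-G(y)-\gamma}\,\partial_1\in\ggot.
\]
As $x_1=y-\gamma$, every polynomial in $x$ is a sum of terms $y^kT(x',\gamma)$. Thus
$\chi_1=e^{-G(y)-\gamma}\in\Jcal(\partial_1)$. Permuting the coordinates gives functions
$\chi_j\in\Jcal(\partial_j)$ without zeros for all $j$. By Step 1, their product $\chi$ belongs to $\Jcal$.

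\smallskip
{\em Step 3: proof of (c).}
Choose a wedge $\ell^{-1}(\Sigma(\theta_0))\supset E$ which does not contain $p$, and
$\theta_1\in(\theta_0,\pi)$ with $\ell(p)\notin\Sigma(\theta_1)$. Arakelian's theorem gives an entire
function $g_0$ with $|g_0|<1/2$ on $\Sigma(\theta_1)$ and $|g_0(\ell(p))|>1$. Let $G_0$ satisfy
\eqref{eq:G} for the angle $\theta_0$ and the exponent $1/4$, and put $g=g_0^ke^{-G_0}$ for an integer $k\ge1$.
Pick nonzero vectors $v,w$ with $d\ell(v)=0$ and $d\ell(w)=1$.

The fields $Y=g(\ell)v$ and $\ell Y$ are complete and bounded. For $c\in\Ocal(S)$ and $R\in\C[x]$, the
fields $X=cR\chi w$ and $\ell X$ lie in $\ggot$ by Step 2. Now \eqref{eq:KK} with $h=\ell$ shows that
$\chi\, g(\ell)\in\Jcal(v)$, so $a=\chi^2g(\ell)\in\Jcal$ by Step 1. As $k\to\infty$ we have
$\sup_E|a|\to0$, while $|a(p)|$ stays bounded away from zero.
\end{proof}

We now turn bounded convexity into convexity with respect to $\Jcal$. For a closed set $K\subset E$
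let $K^*=K\cup\{\infty\}$, viewed in the one-point compactification of $\C^n$. We extend the functions
in $\Jcal$ by the value $0$ at $\infty$, and denote by $A(K)$ the uniform algebra on $K^*$ generated by
them and the constants. It separates points since it contains $\chi$ and $x_j\chi$.

\begin{lemma}\label{lem:hull}
Assume that $K$ is boundedly convex and $E=E(K)$. Then the maximal ideal space of $A(K)$ is $K^*$, and
for every $p\in\C^n\setminus K$ there is $a\in\Jcal$ with $|a(p)|>\sup_K|a|$.
\end{lemma}

\begin{proof}
Let $M$ be the maximal ideal space, and set
\[
	\wh K=\bigl\{p\in\C^n:|a(p)|\le\sup\nolimits_K|a|\ \text{ for all }a\in\Jcal\bigr\}.
\]
This set is closed, and $K\subset\wh K\subset E$ by Lemma \ref{lem:J} (c). Evaluation of $\Jcal$ at a
point of $\wh K$ extends to a character in $M\setminus\{\infty\}$.

Conversely, let $m\in M\setminus\{\infty\}$. Choose $b\in\Jcal$ with $m(b)\ne0$ and define $p\in\C^n$
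by $p_j=m(x_jb)/m(b)$. From $m(x_ja)m(b)=m(a)m(x_jb)$ we get $m(Ra)=R(p)m(a)$ for all $a\in\Jcal$ and
all polynomials $R$. Let $T_k$ be the Taylor polynomial of degree $k$ of $a\in\Jcal$ at the origin. Then
\begin{equation}\label{eq:Taylor}
	|m(b)|^k\,|m(a)-T_k(p)|=\bigl|m\bigl(b^k(a-T_k)\bigr)\bigr|\le\sup_K|b|^k|a-T_k|.
\end{equation}
Since $a$ is entire, $|a-T_k|^{1/k}\to0$ uniformly on every ball. On $K$ we also have
$|a-T_k|\le C(1+|x|)^k$ with $C$ independent of $k$, and $(1+|x|)|b(x)|\to0$ as $x\to\infty$ in $K$.
Hence the $k$-th root of the right hand side of \eqref{eq:Taylor} tends to zero, which gives
$m(a)=a(p)$. In particular, $p\in\wh K$ and $p_j=m(x_j\chi)/m(\chi)$. This identifies
$M\setminus\{\infty\}$ homeomorphically with $\wh K$.

It remains to prove that $\wh K=K$. We pass from holomorphic to plurisubharmonic functions in the usual
way (cf.\ \cite{Sl}). Suppose that $p\in\wh K\setminus K$, and let $u$ satisfy \eqref{eq:bc}.
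For small $\epsilon>0$, the plurisubharmonic function $v=u+\epsilon\log|\chi|$ still satisfies
$v(p)>\sup_Kv$. Since $u$ is bounded from above on $E$, we have $v(x)\to-\infty$ as $x\to\infty$ in $E$.
Thus $\wh K\cap\{v\ge v(p)\}$ is compact and disjoint from $K$. Choose a bounded open neighbourhood $U$
of this set such that $\overline U\cap K=\varnothing$ and $v$ is defined near $\overline U$.

We have $v<v(p)$ on the compact set $\wh K\cap bU$. Mollifying $v$ and adding a small multiple of $|x|^2$
gives a smooth strongly plurisubharmonic function $\tilde v$ near $\overline U$ with
$\tilde v<\tilde v(p)$ on $\wh K\cap bU$. Its maximum on $\wh K\cap\overline U$ is attained at a
point $p_0\in U$. By Taylor's formula, the Levi polynomial $q$ of $\tilde v$ at $p_0$ satisfies
$q(p_0)=0$ and $\re q(x)\le-c|x-p_0|^2$ for $x\in\wh K$ near $p_0$, with $c>0$. Let $B\Subset U$ be a
small ball around $p_0$. For large $k$, the modulus of $\chi e^{kq}$ is greater at $p_0$ than anywhere
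on $\wh K\cap bB$. Approximating $e^{kq}$ on $\overline B$ by a polynomial, we obtain a function in
$\Jcal$ which contradicts Rossi's principle on $\wh K\cap B$.
\end{proof}

Let $\mathcal A$ denote the algebra of finite sums $c_0(z)+\sum_jc_j(z)a_j(x)$ with $c_j\in\Ocal(S)$ and
$a_j\in\Jcal$. A single separating function in $\mathcal A$ is enough to produce Fatou-Bieberbach domains.

\begin{lemma}\label{lem:FB}
Let $K\subset E$ be closed and nonempty, $P\subset S$ compact, $f:S\to\C^n$ holomorphic, and
$Q\subset\C^n$ a compact set which is starshaped with respect to $0\in Q$. Assume that
$\varphi\in\mathcal A$ satisfies
\[
	|\varphi(z,x)|\le 1/4\quad\text{and}\quad|\varphi(z,f(z)+\zeta)-1|\le1/4
	\qquad(z\in P,\ x\in K,\ \zeta\in Q).
\]
Then there are $\delta>0$ and a holomorphic map $F:P^\circ\times\C^n\to\C^n\setminus K_\delta$ such
that, for every $z\in P^\circ$, we have $F(z,0)=f(z)$ and $F(z,\cdotp)$ maps $\C^n$ biholomorphically onto a
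Runge domain containing $f(z)+Q$.
\end{lemma}

\begin{proof}
All estimates are for $z\in P$, and we write $f$ for $f(z)$. The $x$-derivatives of $\varphi$ are
bounded on $P\times E_1$. Hence there is $\delta>0$ such that $|\varphi|\le1/3$ on $K_{4\delta}$ and
$|\varphi-1|\le1/3$ on $f+Q_{4\delta}$. In particular, these two sets are disjoint. Note that all
sets $Q_r$ are starshaped.

We claim that for every $\eta\in(0,\delta)$ there is a fibred automorphism $\Psi$ with $\Psi(f)=f$ and
\begin{equation}\label{eq:Psi}
	|\Psi(x)-x|\le2\eta\ \ (x\in K_{3\delta}),\qquad
	|\Psi(f+\zeta)-f-\zeta/2|\le2\eta\ \ (\zeta\in Q_{3\delta}).
\end{equation}
Choose a polynomial $R$ such that $\chi R$ is close to $1$ on the bounded set $f(P)+Q_{4\delta}$.
The field $\chi(x)R(x)(x-f)$ is bounded on $P\times K_{4\delta}$. Next, use Runge's theorem to choose a
polynomial $h$ in one variable which is close to $0$ on $\{|w|\le1/3\}$ and close to $1$ on
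$\{|w-1|\le1/3\}$. If these approximations, made in this order, are close enough, the field
\[
	Z=-h(\varphi(z,x))\,\chi(x)R(x)\,(x-f(z))
\]
satisfies $|Z|\le\eta/2$ on $K_{4\delta}$ and $|Z(f+\zeta)+\zeta|\le\eta/2$ for
$\zeta\in Q_{4\delta}$. By Lemma \ref{lem:J} (a) we have $Z\in\ggot$. Since $f(P)+Q_{4\delta}$ and
$K_{4\delta}$ lie in some $E_r$, the automorphisms in \eqref{eq:g} satisfy, for all small $t$,
\[
	|\Phi_t(x)-x|\le\eta t\ \ (x\in K_{4\delta}),\qquad
	|\Phi_t(f+\zeta)-f-(1-t)\zeta|\le\eta t\ \ (\zeta\in Q_{4\delta}).
\]
Take $t$ with $(1-t)^N=1/2$ for a large integer $N$, so that $Nt\le\log2<1$. By induction on $j\le N$,
the iterates of $\Phi_t$ satisfy
\[
	|\Phi_t^j(x)-x|\le j\eta t\ \ (x\in K_{3\delta}),\qquad
	|\Phi_t^j(f+\zeta)-f-(1-t)^j\zeta|\le j\eta t\ \ (\zeta\in Q_{3\delta}).
\]
Indeed, $j\eta t<\delta$, so the orbits remain in $K_{4\delta}$ and $f+Q_{4\delta}$, respectively.
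The automorphism $\Psi=\Phi_t^N+f-\Phi_t^N(f)$ proves the claim.

We now choose such automorphisms $\Psi_1,\Psi_2,\ldots$ inductively, with numbers $\eta_k$ satisfying
$\sum_k2\eta_k<\delta$. Define fibred automorphisms
\[
	F_0(\zeta)=f+\zeta,\qquad F_k(\zeta)=(\Psi_k\circ\cdots\circ\Psi_1)^{-1}(f+2^{-k}\zeta).
\]
Then $F_k(0)=f$ and $F_{k+1}=F_k\circ\beta_k^{-1}$, where
$\beta_k(\zeta)=2^{k+1}(\Psi_{k+1}(f+2^{-k}\zeta)-f)$. By \eqref{eq:Psi} we have
$|\beta_k-\id|\le2^{k+2}\eta_{k+1}$ on $2^kQ_{3\delta}$. If this bound is less than $\delta$, Brouwer's
fixed point theorem gives the same bound for $|\beta_k^{-1}-\id|$ on $2^kQ_{2\delta}$. Since $F_k$ is
fixed before $\eta_{k+1}$ is chosen, we can arrange that
\[
	|F_{k+1}-F_k|\le2^{-k-1}\delta\quad\text{on }P\times2^kQ_{2\delta}\qquad(k\ge0).
\]
The sets $2^kQ_{2\delta}$ increase to $\C^n$, so $F_k$ converges locally uniformly on
$P^\circ\times\C^n$ to a holomorphic map $F$ with $F(0)=f$ and $|F-F_0|\le\delta$ on $Q_{2\delta}$.

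This estimate shows that the image of $F(z,\cdotp)$ contains $f+Q$. By the Cauchy estimates it also gives
$\|\partial_\zeta F(z,0)-I\|\le1/2$. A limit of injective holomorphic maps $\C^n\to\C^n$ whose Jacobian does
not vanish identically is injective, so $F(z,\cdotp)$ is injective. Its image is Runge, because
a holomorphic function $g$ on it is the limit of the entire functions $g\circ F\circ F_k^{-1}$.

Finally, $\Psi_k\circ\cdots\circ\Psi_1$ maps $K_\delta$ into $K_{2\delta}$, which does not meet
$f+Q_{2\delta}$. Hence $F_k(2^kQ_{2\delta})$ misses the open set $K_\delta$, and so does the image of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $K=K'\times\C^{n-d}$ as in Lemma \ref{lem:split}, and accordingly $f=(f',f'')$. Since $K$ is not a
union of parallel hyperplanes, $d\ge2$. If $F'$ solves the problem for $K'$ and $f'$, then
$(F'(z,\zeta'),f''(z)+\zeta'')$ solves it for $K$ and $f$. We may therefore assume that $K$ is
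nondegenerate, and apply the lemmas with $E=E(K)$.

Choose a compact $\Ocal(S)$-convex set $P\supset V$. By Lemma \ref{lem:hull} and the compactness of $f(P)$,
there is a map $a=(a_1,\ldots,a_m)$ with components in $\Jcal$ which sends $K$ into the closed unit
polydisc $\Delta\subset\C^m$ and $f(P)$ into its complement. The functions $w_j-a_j(f(z))$ have
no common zeros on a Stein neighbourhood of the holomorphically convex set
$P\times\Delta\subset S\times\C^m$. By Cartan's Theorem B they generate the unit ideal there. The
Oka-Weil theorem then gives polynomials $h_j(z,w)$ in $w$, with coefficients in $\Ocal(S)$, such that
\[
	H(z,w)=1-\sum_{j=1}^mh_j(z,w)\bigl(w_j-a_j(f(z))\bigr)
\]
satisfies $|H|\le1/4$ on $P\times\Delta$. The function $\varphi(z,x)=H(z,a(x))$ belongs to $\mathcal A$,
equals $1$ on the graph of $f$, and satisfies $|\varphi|\le1/4$ on $P\times K$. Apply
Lemma \ref{lem:FB} with $Q=\{0\}$, and precompose $F(z,\cdotp)$ with the inverse of the linear map
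$\partial_\zeta F(z,0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
Kusakabe's criterion gives (i)$\Rightarrow$(ii). If (iii) fails, then $K=K'\times\C^{n-1}$ in suitable
coordinates, where $K'\subset\C$ has more than one point. By Picard's theorem, every entire map to
$\C^n\setminus K$ has constant first component, so (ii) fails.

Assume (iii). If $K$ contains no complex hyperplane, then (i) follows from Theorem \ref{th:main}.
Otherwise $\C^n\setminus K$ is the Lie group $\C^*\times\C^{n-1}$. This group has the density property
\cite{Var}, so it contains a biholomorphic copy of $\C^n$ through its identity element
\cite[Lemma 3.3]{FW20}. Translating this copy by the group element $f(z)$ gives (i).
\end{proof}

\section{Fatou-Bieberbach domains containing a given compact set}\label{sec:contain}

Forstneri\v c and Wold \cite{FW15} found Fatou-Bieberbach domains which contain a compact set $Q$ and avoid
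$\R^k\subset\C^n$, provided that $k<n$ and the two sets are disjoint with polynomially convex union.
They noted that this statement fails for $k=n$, and raised the question of such domains in
$\C^n\setminus\R^n$. The following result gives them for all starshaped $Q$.

\begin{theorem}\label{th:contain}
Let $K\subset\C^n$, $n>1$, be a nonempty closed set and $Q\subset\C^n\setminus K$ a compact starshaped set
such that $K\cup Q$ is boundedly convex. Then there is a Runge Fatou-Bieberbach domain $\Omega\supset Q$
with $\dist(\Omega,K)>0$. This holds in particular if $K=\R^n$ and $\R^n\cup Q$ is polynomially convex.
\end{theorem}

The last condition is automatic for convex $Q$, since the union of two disjoint compact convex sets is
polynomially convex. The following lemma reduces the last assertion of the theorem to the first one.

\begin{lemma}\label{lem:real}
A nonempty closed polynomially convex set $K\subset\C^n$ for which $K\setminus\R^n$ is bounded is
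boundedly convex.
\end{lemma}

\begin{proof}
For some $M>0$ the set $K$, and hence also $E(K)$, lies in the tube $\{|\im x|\le M\}$. Let
$p\in E(K)\setminus K$. Choose a smooth function $\tau:\R^n\to[0,1]$ with $\tau(s)=1$ for $|s|\le1$ and
$\tau(s)=0$ for $|s|\ge2$. For large $R$, the set $\{|\re x|\le R\}$ contains $p$ and $K\setminus\R^n$, and
\[
	u_0(x)=|\im x|^2-M^2\tau(\re x/R)
\]
is plurisubharmonic on $\C^n$. Note that $u_0\le0$ on $K$. By polynomial convexity there is a smooth
plurisubharmonic function $\rho\ge0$ on $\C^n$ which vanishes on $K\cap\{|x|\le6R+M\}$ and is positive at
$p$. Set
\[
	u(x)=\max\{u_0(x),0\}+\epsilon\,\tau\bigl(\re x/(3R)\bigr)\rho(x).
\]
On $\{|\re x|<3R\}$ this is a sum of plurisubharmonic functions. On $\{|\re x|>2R\}$ the first term
is the strongly plurisubharmonic function $|\im x|^2$. Hence, for small $\epsilon>0$, the function $u$ is
plurisubharmonic and bounded on $\{|\im x|<M+1\}$. It vanishes on $K$, and $u(p)>0$.
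\end{proof}

\begin{proof}[Proof of Theorem \ref{th:contain}]
We may assume that $Q$ is starshaped with respect to $0\in Q$. Since $Q$ is compact and relatively open in
$K\cup Q$, this union contains no complex line through $0$. By Lemma \ref{lem:split} it is
nondegenerate. Let $E=E(K\cup Q)$ and let $S=P$ be a point. By Lemma \ref{lem:hull}, the set $Q$ is open
and closed in the maximal ideal space of $A(K\cup Q)$. By Shilov's theorem, its characteristic function
can be approximated uniformly on $K\cup Q$ by functions $\varphi\in\mathcal A$. It remains to apply
Lemma \ref{lem:FB} with $f=0$.
\end{proof}

\section{A polynomially convex set whose complement is not Oka}\label{sec:example}

We now show that the upper bound in \eqref{eq:bc} cannot be omitted from Theorem \ref{th:main} or
from Corollary \ref{cor:Oka}. Let $\D$ be the open unit disc and
$\Pi=\{w\in\C:\re w\ge-3,\ |\im w|\le3\}$.

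\begin{theorem}\label{th:example}
There is a nonempty closed set $K\subset\overline\D\times\Pi\subset\C^2$ with the following properties.
\begin{enumerate}[\rm (a)]
\item For every $p\notin K$ there is $h\in\Ocal(\C^2)$ with $|h(p)|>\sup_K|h|$. In particular, $K$ is
polynomially convex.
\item There is a nonempty open set $W\subset\C^2\setminus K$ such that every holomorphic map
$\C\to\C^2\setminus K$ whose image meets $W$ is constant.
\end{enumerate}
Hence $\C^2\setminus K$ is not Oka, and no Fatou-Bieberbach domain in it meets $W$.
\end{theorem}

Let $a_1,a_2,a_3$ be the zeros of $q(w)=w^3-1/8$, and put $D_j=\{|w-a_j|<1/10\}$.
The following lemma is an instance of Ahlfors's theory of covering surfaces \cite{Ahl}. For completeness
we give a proof, which lifts a graph in the manner of Duval \cite{Duv}.

\begin{lemma}\label{lem:islands}
Let $g$ be a nonconstant entire function on $\C$, and let $U$ be a connected component of $\{|g|<1\}$.
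Then for some $j\in\{1,2,3\}$ there is a holomorphic map $\sigma:D_j\to U$ with $g\circ\sigma=\id$.
\end{lemma}

\begin{proof}
Suppose not. We may assume that $0\in U$. For $r>0$ set $U(r)=U\cap\{|\zeta|<r\}$,
$\gamma(r)=U\cap\{|\zeta|=r\}$, and
\[
	A(r)=\int_{U(r)}|g'|^2\,d\lambda>0,\qquad L(r)=\int_{\gamma(r)}|g'|\,|d\zeta|,
\]
where $\lambda$ is the area measure. We shall prove that $A(r)\le CL(r)$ with $C$ independent of $r$.
Since $L(r)^2\le2\pi rA'(r)$ for almost all $r$, this gives $A'/A^2\ge1/(2\pi C^2r)$. That is
impossible, because $\int_1^\infty A'/A^2\,dr\le1/A(1)$.

Let $\Gamma$ be the graph consisting of the boundaries of the discs $\Delta_j=\{|w-a_j|<1/5\}$ and the
segments from $0$ to the points $b_j=3a_j/5\in b\Delta_j$. For $|a|<1/10$ we have $\Gamma+a\subset\D$ and
$D_j\subset\Delta_j+a$. Fix $r$. Let $\nu(a)$ be the number of solutions of $g=a$ in $U(r)$, and let
$\mu(a)$ be the number of points of $\gamma(r)$ which $g$ maps to $\Gamma+a$. The area formula for the map
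$\gamma(r)\times\Gamma\ni(\zeta,w)\mapsto g(\zeta)-w$ gives
\begin{equation}\label{eq:mu}
	\int_{|a|<1/10}\mu(a)\,d\lambda(a)\le\mathrm{length}(\Gamma)\,L(r).
\end{equation}

For almost every $a$ with $|a|<1/10$, the number $\mu(a)$ is finite, $\Gamma+a$ contains no critical value of
$g$, and the points $a$ and $a+b_j$ do not lie on $g(\gamma(r))$. We claim that
$\nu(a)\le2\mu(a)$ for such $a$. Since $|g|=1$ on $bU$, the set
\[
	X=g^{-1}(\Gamma+a)\cap U\cap\{|\zeta|\le r\}
\]
is a compact finite graph. Let $\nu'$ be the total number of preimages in $U(r)$ of the three points
$a+b_j$. Then $X$ has $\nu(a)+\nu'$ vertices of degree three in $U(r)$, and $\mu(a)$ further vertices on
$\gamma(r)$. It has at least $\frac32(\nu(a)+\nu')$ edges. By Euler's formula, the number of bounded
components of $\C\setminus X$ is therefore at least $\frac12(\nu(a)+\nu')-\mu(a)$.

By the maximum principle, each such component $O$ lies in $U(r)$. Thus $g$ maps $O$ properly onto a bounded
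component of $\C\setminus(\Gamma+a)$, that is, onto one of the discs $\Delta_j+a$. By our assumption the
degree of this map is at least two. As $g$ has no critical points on $bO$, the boundary $bO$ contains at least
two preimages of $a+b_j$, and each of them lies on the boundary of only one bounded component. Hence there are at
most $\nu'/2$ bounded components, and the claim follows.

Choose a smooth function $\kappa$ on $[0,1]$ which vanishes near $0$ and equals $1$ on $[1/10,1]$.
The form $\beta=\frac12(|w|^2-\kappa(|w|))\,d\arg w$ is smooth on $\overline\D$ and vanishes at all points of
$b\D$, and $d\beta$ equals the area form on $\{|w|\ge1/10\}$. The form $g^*\beta$, extended by zero outside
$U$, is locally Lipschitz. Stokes' theorem on $\{|\zeta|\le r\}$ gives
\[
	A(r)\le C_1\int_{|a|<1/10}\nu(a)\,d\lambda(a)+C_1L(r),
\]
where $C_1$ depends only on $\kappa$. With the claim and \eqref{eq:mu}, this yields $A(r)\le CL(r)$.
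\end{proof}

\begin{proof}[Proof of Theorem \ref{th:example}]
There is $\eta\in(0,1)$ such that no harmonic function $v$ on any of the discs $D_j$ satisfies
\begin{equation}\label{eq:eta}
	\bigl|\,|v|-|\im\sqrt q\,|\,\bigr|<\eta\quad\text{on }D_j.
\end{equation}
Otherwise a normal family argument would give a harmonic function $v$ on some $D_j$ with
$|v|=|\im\sqrt q\,|$. But the latter function is not Lipschitz near the simple zero $a_j$ of $q$.

Let $T=\{c\in\C:\re c>0,\ |\im c|<\eta\}$, and set
\[
	\Theta=\bigcup_{c\in T}\bigl\{x\in\C^2:(x_2-c)^2=q(x_1)\bigr\},\qquad
	K=(\overline\D\times\Pi)\setminus\Theta,\qquad W=\Theta\cap(\D\times\C).
\]
A point $x$ lies in $\Theta$ if and only if at least one of the numbers $x_2\pm\sqrt{q(x_1)}$ lies in $T$.
Hence $\Theta$ is open and $K$ is closed. Since $|\sqrt q\,|<2$ on $\overline\D$, we have
$W\subset\D\times\Pi$ and $(0,-3)\in K$.

We prove (a). A point outside the convex set $\overline\D\times\Pi$ is separated from it by the
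exponential of a linear function. Let $p\in\Theta$. By Arakelian's theorem there is an entire function $H$ with
$|H|<1/8$ on $\C\setminus T$, and $|H-1|<1/8$ at those of the points $p_2\pm\sqrt{q(p_1)}$ which
lie in $T$. The function
\[
	h(x)=H\bigl(x_2+\sqrt{q(x_1)}\bigr)+H\bigl(x_2-\sqrt{q(x_1)}\bigr)
\]
is entire, $|h|\le1/4$ on $K$, and $|h(p)|\ge3/4$.

We prove (b). Let $(g_1,g_2):\C\to\C^2\setminus K$ be a holomorphic map sending $0$ into $W$, and let $U$ be
the component of $\{|g_1|<1\}$ containing $0$. The set $(\D\times\C)\setminus K$ is the disjoint union of the open
sets $W$ and $\D\times(\C\setminus\Pi)$, so $U$ is mapped into $W$. If $g_1$ were nonconstant,
Lemma \ref{lem:islands} would give $\sigma:D_j\to U$ with $g_1\circ\sigma=\id$. The graph of
$g_2\circ\sigma$ would lie in $\Theta$, so $v=\im(g_2\circ\sigma)$ would satisfy \eqref{eq:eta}, which is
impossible. Thus $g_1$ is constant and $U=\C$. Then $g_2$ takes values in $\Pi$ and is constant too.
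\end{proof}

\begin{remark}
Replace $T$ by the disc $\{|c|<\eta\}$ and $\Pi$ by the disc $\{|w|\le3\}$. The resulting set $K$ is compact.
It is rationally convex, since each point of its complement lies on a line or on a curve
$(x_2-c)^2=q(x_1)$ which misses $K$. The proof of (b) is unchanged. Thus polynomial convexity cannot be weakened
to rational convexity in \cite[Theorem 1.1]{FW20}, nor in Kusakabe's theorem \cite[Corollary 1.3]{K24} on Oka
complements of compact sets.
\end{remark}

\end{document}
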